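\documentclass{amsart}
\usepackage{amsmath,amssymb,multicol,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Wact}{\mathbf{2Weyl}}
\newcommand{\T}{\mathbf{TL}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\md}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\ltr}{ltr}
\DeclareMathOperator{\rtr}{rtr}
\newcommand{\ccw}{{\circlearrowleft}}
\newcommand{\cw}{{\circlearrowright}}
\newcommand{\cupp}{{\cup}}
\newcommand{\capp}{{\cap}}
\newcommand{\bub}[1]{\langle #1\rangle}
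\newcommand{\nb}{{\ast}}
\tikzset{sol/.style={thick},arr/.style={thick,-stealth},
  dbl/.style={double,double distance=1.2pt}}
\newcommand{\dg}[1]{\begin{tikzpicture}[baseline=-0.6ex,scale=0.55,
  font=\scriptsize]#1\end{tikzpicture}}

\begin{document}

\title{The Weyl 2-category and the Temperley-Lieb category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16D90, 18M30}

\begin{abstract}
Harper and Samuelson proved that their diagrammatic 2-category $\Wact$ acts by
induction and restriction on modules over the Temperley-Lieb algebras. We give
a short proof of this theorem. Erasing the doubled strands and the orientations
in a diagram of $\Wact$ leaves a Temperley-Lieb diagram. This diagram acts on
the Temperley-Lieb category, with each region label acting as a cutoff on
highest weights. All the defining relations then follow from isotopy and one
lemma about Jones-Wenzl idempotents.
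\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A chain of algebras $A_0\subset A_1\subset\cdots$ comes with induction and
restriction functors between consecutive module categories, and one can ask for
a graphical calculus of the natural transformations between their composites.
Khovanov's Heisenberg category \cite{Kho14} is such a calculus for the
symmetric groups. Licata and Savage \cite{LS13} found its analogue for Hecke
algebras.

For the Temperley-Lieb algebras the question was taken up by Quinn
\cite{Quinn}, who used matrix units to construct the adjunctions and found some
of the relations. Harper and Samuelson \cite{HS} then defined a 2-category
$\Wact$ with generating 1-morphisms $Q_+$ and $Q_-$. Its relations include
several infinite families, which involve idempotent ``bubbles'' with images
$C_k$. Their main theorem \cite[Theorems 2 and 6.2]{HS} says that $\Wact$ acts
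on $\T=\bigoplus_n\TL_n\md$. The proof builds on Quinn's results and checks the
relations as identities of bimodule maps, mostly by summing matrix units over
paths.

More recently, Savage \cite{Sav26} introduced a larger 2-category with a
shorter presentation, constructed a 2-functor from it to bimodules, and
identified the calculus of \cite{HS} with a locally full 2-subcategory. He also
proved a basis theorem and local full faithfulness, which go well beyond the
existence of an action. As a route to the action of $\Wact$, this has two
stages: one constructs the functor on the larger 2-category, and one derives
the relations of $\Wact$ from the new ones. In the present paper we prove the
theorem of Harper and Samuelson directly, with their presentation and their
bimodule maps.

\begin{Thm}[Theorem \ref{thm:rep}]
The 2-category $\Wact$ acts on $\T$. The 1-morphisms $Q_+$ and $Q_-$ act by
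induction and restriction, and $C_k$ acts on $\TL_n\md$ by projection onto the
$W^n_{n-2k}$-isotypic component.
\end{Thm}

The idea is to place all the categories $\TL_n\md$ inside one category. Let
$\C$ be the completed Temperley-Lieb category, with generator $V$ and simple
objects $V_0,V_1,\dots$. Then $\TL_n\md$ is the part of $\C$ spanned by
$V_n,V_{n-2},\dots$. Induction and restriction both become the self-adjoint
functor $V\otimes-$, followed by a cutoff. So we can evaluate a diagram of
$\Wact$ by erasing its doubled strands and orientations and keeping only the
cutoff in each region.

This rule is visibly invariant under isotopy, so biadjointness and cyclicity
need no separate proof. The relations without bubbles become isotopies of
Temperley-Lieb diagrams. Every coefficient in the other relations is the value
of one circle, computed in Lemma \ref{lem:key}, or the inverse of that value.
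In particular, the longest relation only records the diagonal entries of two
matrices of size at most $2\times2$. No relation is checked on bimodules, and
the only outside input is the standard theory of Jones-Wenzl idempotents. The
same rule also verifies Savage's relations (Remark \ref{rem:savage}).

\begin{rem}
The ingredients are known. Erasing doubled edges is the usual passage from
$\mathfrak{gl}_2$ webs to Temperley-Lieb diagrams; see for instance
\cite{QW}. Labelling regions by simple objects, and weighting circles by ratios
of dimensions, is the calculus of Jones's graph planar algebra \cite{Jon00};
see also \cite{EO04}, and \cite{CHPS} for the link with towers. The inclusions
and cutoffs between the categories $\TL_n\md$ are the globalisation and
localisation functors of \cite{CMPX}. Doubled strands are treated as
1-morphisms in \cite{Sav26}. Our contribution is to combine erasure with
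cutoffs, so that the action of $\Wact$ can be read off from its diagrams.
\end{rem}

Section \ref{sec:notation} lists notation. Section \ref{sec:TL} recalls the
Temperley-Lieb category and proves the key lemma, and Section \ref{sec:weyl}
restates the presentation of $\Wact$ in full. The theorem is proved in Section
\ref{sec:action}. The appendix checks that one of our maps agrees with the
formula of Quinn used in \cite{HS}; this is the only place where matrix units
occur.

\section{Table of notation}\label{sec:notation}

\begin{multicols}{2}
\noindent
$b_k$, $b_k^\dagger$ boxes, Sec.~\ref{sec:weyl}\\
$c_k$, $C_k$ bubble and its image, Sec.~\ref{sec:weyl}\\
$\C$, $\C_n$ categories, Sec.~\ref{sec:TL}\\
$d_m=[m+1]$, Sec.~\ref{sec:TL}\\
$E$ cupcap, $U=[2]E$, Sec.~\ref{sec:weyl}\\
$F=V\otimes-$, Sec.~\ref{sec:TL}\\
$H_n=\Hom(V^n,-)$, Sec.~\ref{ssec:indres}\\
$T_n$, $\tau_n$ cutoffs, Sec.~\ref{sec:TL}\\
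$z_m$ isotypic projection, Sec.~\ref{sec:TL}\\
$\Phi$ erasure, Sec.~\ref{ssec:erase}
\end{multicols}

\section{The Temperley-Lieb Category}\label{sec:TL}

We work over $\Bbbk=\mathbb C(q)$ and put $[m]=(q^m-q^{-m})/(q-q^{-1})$ and
$d_m=[m+1]$. Thus $d_{-1}=0$ and $d_{m+1}+d_{m-1}=[2]d_m$.

The Temperley-Lieb category has objects $V^n=V^{\otimes n}$. Its morphisms are
linear combinations of crossingless diagrams, generated by $\cupp:V^0\to V^2$
and $\capp:V^2\to V^0$, and a closed loop equals $[2]$. We take
$\TL_n=\End(V^n)$ with the product $xy=y\circ x$. (Reflecting diagrams in a
horizontal line gives the other convention.) Strands are numbered from the
right, and $\TL_n\subset\TL_{n+1}$ adds a strand on the left. We write $e_i'$
for $\cupp\circ\capp$ on strands $i$ and $i+1$, and $e_i=e'_i/[2]$. The partial
trace closes the leftmost strand:
\[
\ptr(x)=(\capp\otimes1)\circ(1\otimes x)\circ(\cupp\otimes1).
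\]

Let $\C$ be the completion of this category under direct sums and summands. Let
$V_m$ be the image of the Jones-Wenzl idempotent $f^{(m)}\in\TL_m$, and put
$V_{-1}=0$. We use the following standard consequences of Wenzl's recursion
\cite{Wen87}, \cite[Ch.~XII]{Tur94}. For $a,b\ge0$,
\begin{equation}\label{eq:JW}
\Hom(V_a,V_b)=\delta_{ab}\,\Bbbk,\qquad
V\otimes V_a\cong V_{a+1}\oplus V_{a-1},\qquad
\ptr f^{(a+1)}=\frac{d_{a+1}}{d_a}f^{(a)},
\end{equation}
and $f^{(a+1)}$ is the projection of $V\otimes V_a$ onto $V_{a+1}$. Hence $\C$
is semisimple, and the simple summands of $V^n$ are $V_n,V_{n-2},\dots$. Let
$\C_n$ be the full subcategory of direct sums of these, with $\C_n=0$ for
$n<0$.

Put $F=V\otimes-$, and call a natural endomorphism of the identity functor of
$\C$ a \emph{mark}. A crossingless diagram with $i$ lower and $j$ upper
endpoints, and with marks at finitely many points in its regions, defines a
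natural transformation $F^i\to F^j$. To evaluate it on an object $X$, place $X$
to the right of the diagram and let each mark act on everything to its right.
The result is invariant under isotopy. Indeed, a generic isotopy only changes
the vertical order of marks, cups and caps, which is harmless by naturality, and
creates or cancels zigzags.

We need two kinds of marks. Let $z_m$ be the projection onto the
$V_m$-isotypic component, with $z_m=0$ for $m<0$. We say that a region marked
$z_m$ has \emph{height} $m$. The \emph{cutoff} is
\[
\tau_n=z_n+z_{n-2}+z_{n-4}+\cdots,
\]
and $T_n:\C\to\C_n$ is the functor which takes the image of $\tau_n$.

\begin{lem}\label{lem:key}
\leavevmode
\begin{enumerate}
\item[(a)] A diagram is zero if the heights on the two sides of a strand do not
differ by exactly $1$.
\item[(b)] Let $a\ge0$ and $b=a\pm1$, and let
$P=z_a\otimes1\otimes z_b\otimes1\otimes z_a$ be the idempotent of $F^2$ with
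heights $a,b,a$. Then
\[
\capp\circ P\circ\cupp=\frac{d_b}{d_a}\,z_a,
\qquad
P\circ\cupp\circ\capp\circ P=\frac{d_b}{d_a}\,P.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the decomposition of $V\otimes V_a$ in \eqref{eq:JW}. In (b) all
terms vanish if $b=-1$, so let $b\ge0$. It suffices to evaluate on $V_a$. There
$\capp\circ P\circ\cupp$ is the partial trace of the projection of
$V\otimes V_a$ onto $V_b$. By \eqref{eq:JW} this is $d_{a+1}/d_a$ for $b=a+1$,
and so it is $[2]-d_{a+1}/d_a=d_{a-1}/d_a$ for $b=a-1$. The image of $P$ is a
single copy of $V_a$. Thus $\capp\circ P$ and $P\circ\cupp$ are maps between
two copies of $V_a$, and their composite is the same scalar in either order.
\end{proof}

The definition of $\tau_n$ and part (a) give
\begin{equation}\label{eq:drop}
\tau_{n+2}\tau_n=\tau_n,\qquad
\tau_{n+1}\otimes1\otimes\tau_n=1\otimes\tau_n,\qquad
\tau_n\otimes1\otimes\tau_{n+1}=\tau_n\otimes1 .
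\end{equation}

\section{The Weyl 2-Category}\label{sec:weyl}

We transcribe the definition in \cite[\S4.1 and \S5.1]{HS} into formulas,
writing $\circ$ for vertical and $\otimes$ for horizontal composition.

The objects of $\Wact'$ are the integers $n\ge0$ and a null object. The
1-morphisms are direct sums of words in $Q_+:n\to n+1$ and $Q_-:n\to n-1$, drawn
as upward and downward strands. The empty word is $\one$. The object which
labels a region of a diagram is its \emph{level}, and a diagram with a negative
level is zero. Unless stated otherwise, $n$ is the level of the rightmost
region. The 2-morphisms are linear combinations of diagrams, up to planar
isotopy, built from
\begin{gather*}
\eta=\dg{\draw[arr] (0,.3) arc (180:360:.6);}:\one\to Q_-Q_+,\qquad
\varepsilon=\dg{\draw[arr] (0,-.3) arc (180:0:.6);}:Q_+Q_-\to\one,\\
\eta'=\dg{\draw[arr] (1.2,.3) arc (360:180:.6);}:\one\to Q_+Q_-,\qquad
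\varepsilon'=\dg{\draw[arr] (1.2,-.3) arc (0:180:.6);}:Q_-Q_+\to\one,\\
E=\dg{\draw[sol] (0,-1) arc (180:0:.5);\draw[dbl] (.5,-.5)--(.5,.5);
\draw[thick,stealth-stealth] (0,1) arc (180:360:.5);
\node at (1.2,0) {$n$};\node at (-.6,0) {$n+2$};}:Q_+Q_+\to Q_+Q_+ .
\end{gather*}
The last generator is the \emph{cupcap}, and its middle edge is a \emph{doubled
strand}. Put $U=[2]E$, and let $E^*\in\End(Q_-Q_-)$ be $E$ rotated by a half
turn. The left and right closures of an upward strand are
\[
\ltr f=(\varepsilon'\otimes1)\circ(1\otimes f)\circ(\eta\otimes1),\qquad
\rtr f=(1\otimes\varepsilon)\circ(f\otimes1)\circ(1\otimes\eta').
\]
For $x\in\End(\one)$, the counterclockwise and clockwise circles around $x$ are
\[
\ccw(x)=\varepsilon'\circ(1\otimes x\otimes1)\circ\eta,\qquad
\cw(x)=\varepsilon\circ(1\otimes x\otimes1)\circ\eta'.
\]

The \emph{bubbles} $c_k\in\End(\one)$ are defined by $c_k=0$ for $k<0$ and
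\begin{equation}\label{eq:bubbles}
\theta=1_{Q_+}-\rtr U,\qquad c_0=\ccw(\rtr\theta),\qquad
c_{k+1}=\rtr\rtr(E\otimes c_k)\quad(k\ge0).
\end{equation}
We write $\bub{i|j}=c_i\otimes1\otimes c_j$ and
$\bub{i|j|l}=c_i\otimes1\otimes c_j\otimes1\otimes c_l$. An entry $\nb$ means
that the region has no bubble.

The \emph{box} $b_k$ in a region of level $n$ is the scalar
$[n+k+1]/[n+k+2]$ if $n+k\ge0$, and is zero otherwise. Put
$b_k^\dagger=[2]-b_{k-1}$. (In \cite{HS} this $[2]$ is written as $\ccw(1)$,
which is the same by \eqref{W3}.) With $m=n+k$ we have
\begin{equation}\label{eq:boxes}
b_k=d_m/d_{m+1}\quad(m\ge-1),\qquad b_k^\dagger=d_{m+1}/d_m\quad(m\ge0).
\end{equation}
So the two relations of \cite{HS} which concern boxes alone, namely
$b_k\otimes1_{Q_+}=1_{Q_+}\otimes b_{k+1}$ and $b_kb_k^\dagger=1$ for $k\ge0$,
hold automatically.

The remaining relations are as follows, for $j,k\ge0$. Boxes lie in the
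rightmost region. First,
\begin{equation}\tag{W1}\label{W1}
A\circ B\circ A=A
\end{equation}
for four pairs $(A,B)$: the pairs $(U\otimes1,1\otimes U)$ and
$(1\otimes U,U\otimes1)$ on $Q_+Q_+Q_+$, the pair
$(U\otimes1,\,1\otimes(\eta'\circ\varepsilon))$ on $Q_+Q_+Q_-$, and the pair
$(1\otimes U,\,(\eta\circ\varepsilon')\otimes1)$ on $Q_-Q_+Q_+$. Next,
\begin{align}
\ltr U&=1_{Q_+}, & \rtr U&=(1-c_0)\otimes1_{Q_+},\tag{W2}\label{W2}\\
\ccw(1)&=[2], & \ccw(c_k)&=b_{1-2k}\,c_{k-1}+b^\dagger_{-2k}\,c_k,
\tag{W3}\label{W3}\\
\cw(1)&=[2]-b_0^\dagger c_0, &
\cw(c_k)&=b_{-2k-1}\,c_k+b^\dagger_{-2k-2}\,c_{k+1},\tag{W4}\label{W4}
\end{align}
and on $Q_+$,
\begin{equation}\tag{W5}\label{W5}
\bub{k|\nb}=\bub{k|k}+\bub{k|k-1},\qquad
\bub{\nb|k}=\bub{k|k}+\bub{k+1|k}.
\end{equation}
The doubled cup and cap are the bent cupcaps
\[
\eta_2=(1\otimes1\otimes E)\circ(1\otimes\eta\otimes1)\circ\eta,\qquad
\varepsilon_2'=\varepsilon'\circ(1\otimes\varepsilon'\otimes1)\circ
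(1\otimes1\otimes E),
\]
and we impose
\begin{gather}
\eta_2\circ\varepsilon_2'=E^*\otimes E,\qquad c_0\otimes E=0,
\tag{W6}\label{W6}\\
c_kc_j=\delta_{kj}c_k,\qquad c_k=0\ \text{ if }2k>n,\qquad
c_0+\dots+c_{\lfloor n/2\rfloor}=1.\tag{W7}\label{W7}
\end{gather}
On $Q_-Q_+$, for $i\in\{k,k-1\}$,
\begin{equation}\tag{W8}\label{W8}
\bub{i|k|i}=\beta\;\bub{i|k|i}\circ\eta\circ\varepsilon'\circ\bub{i|k|i},
\qquad
\beta=\begin{cases}b_{-2k}&\text{if }i=k,\\
b^\dagger_{1-2k}&\text{if }i=k-1.\end{cases}
\end{equation}
Finally, on $Q_+Q_+$,
\begin{equation}\tag{W9}\label{W9}
\begin{aligned}
U\circ\bub{\nb|k|\nb}={}&\bub{\nb|k+1|k}\circ U+\bub{k|k-1|\nb}\circ U\\
&+b^\dagger_{-2k}\bub{k+1|k|k}-b_{-2k-1}\bub{k+1|k+1|k}\\
&-b^\dagger_{2-2k}\bub{k|k-1|k-1}+b_{1-2k}\bub{k|k|k-1}.
\end{aligned}
\end{equation}

The 2-category $\Wact$ is obtained from $\Wact'$ by taking the Karoubi
completion of each morphism category, and $C_k$ is the image of $c_k$.

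\section{Action of \texorpdfstring{$\Wact$ on $\T$}{2Weyl on TL}}
\label{sec:action}

Let $\End(\T)$ be the 2-category of functors and natural transformations
between the categories $\TL_n\md$. The simple $\TL_n$-modules are
$W^n_m=\Hom(V^n,V_m)$ for $m=n,n-2,\dots\ge0$.

\begin{thm}\label{thm:rep}
There is a 2-functor $\rho:\Wact\to\End(\T)$ with $\rho(Q_+)=\Ind$ and
$\rho(Q_-)=\Res$, which sends the generating 2-morphisms to the bimodule maps
\begin{align*}
\rho(\eta)&:\TL_n\to\TL_{n+1}, & x&\mapsto x,\\
\rho(\varepsilon)&:\TL_n\otimes_{\TL_{n-1}}\TL_n\to\TL_n, &
x\otimes y&\mapsto xy,\\
\rho(\varepsilon')&:\TL_{n+1}\to\TL_n, & x&\mapsto\ptr(x),\\
\rho(\eta')&:\TL_n\to\TL_n\otimes_{\TL_{n-1}}\TL_n, & x&\mapsto\omega x,\\
\rho(E)&:\TL_{n+2}\to\TL_{n+2}, & x&\mapsto xe_{n+1}.
\end{align*}
Here $n\ge1$ in the second and fourth lines, and $\omega=\sum_ix_i\otimes y_i$
is the unique element with $\sum_ix_i\ptr(y_ix)=x$ for all $x\in\TL_n$. On
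$\TL_n\md$, the functor $\rho(C_k)$ is the projection onto the
$W^n_{n-2k}$-isotypic component.
\end{thm}

We first construct an action $\Phi$ on the categories $\C_n$, and then identify
$\C_n$ with $\TL_n\md$.

\subsection{Erasing Doubled Strands}\label{ssec:erase}
Put $\Phi(n)=\C_n$, and let $\Phi(Q_\pm):\C_n\to\C_{n\pm1}$ be $T_{n\pm1}F$. A
word of length $\ell$ is then sent to a summand of $F^\ell$. This summand is
the image of the idempotent obtained by marking each region with the cutoff of
its level.

\begin{defn}
For a diagram $D$ of $\Wact'$, define $\Phi(D)$ as follows. Place the mark
$\tau_m$ in every region of level $m$. Then erase the doubled strands and the
orientations, and divide by $[2]$ once for each cupcap.
\end{defn}

Thus $\Phi(U)$ is $\cupp\circ\capp$ with cutoffs. Composing diagrams in either
direction only repeats idempotent marks, so $\Phi$ respects identities and both
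compositions. An isotopy of $D$ induces an isotopy of the marked diagram
$\Phi(D)$. A diagram with a negative level goes to zero, because $\tau_m=0$ for
$m<0$. To show that $\Phi$ is a 2-functor on $\Wact'$, it remains to check
\eqref{W1}--\eqref{W9}.

Call a region of $D$ \emph{inner} if it does not meet the boundary. The cutoffs
of the other regions are already part of the source and target of $\Phi(D)$. By
\eqref{eq:drop}, the cutoff of an inner region is \emph{redundant}, meaning
that it can be dropped, whenever the region borders one of lower level which
keeps its cutoff. This applies across solid and doubled strands alike.

\subsection{Action of Temperley-Lieb Generators}

\begin{lem}\label{lem:isotopy}
The map $\Phi$ respects \eqref{W1} and the first relation in each of
\eqref{W2}, \eqref{W3} and \eqref{W6}.
\end{lem}

\begin{proof}
Inner regions occur only in the first two cases of \eqref{W1}, in $\ltr U$ and
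in $\ccw(1)$. Each of these has one inner region, which borders the rightmost
region and has a higher level. So all inner cutoffs are redundant, and we need
only compare unmarked Temperley-Lieb diagrams. Each case of \eqref{W1} becomes
$e_1'e_2'e_1'=e_1'$ or $e_2'e_1'e_2'=e_2'$. The diagram $\ltr U$ becomes a
single strand, and $\ccw(1)$ becomes a loop. Both sides of the first relation
in \eqref{W6} become $[2]^{-2}(\cupp\otimes\cupp)\circ(\capp\otimes\capp)$.
\end{proof}

\subsection{Action of Bubbles}

\begin{prop}\label{prop:bubble}
In a region of level $n$ we have $\Phi(c_k)=z_{n-2k}$ for all $k\ge0$. The map
$\Phi$ respects the second relation in \eqref{W2}.
\end{prop}

\begin{proof}
In $\rtr U$, erasure joins the inner region to the left one:
\[
\rtr U=[2]\ \dg{
\draw[sol] (0,-1.8)--(0,-1) arc (180:0:.5) arc (180:360:.75) -- (2.5,1)
 arc (0:180:.75) arc (360:180:.5);
\draw[arr] (0,1)--(0,1.8);\draw[dbl] (.5,-.5)--(.5,.5);
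\node at (1.55,0) {$n-1$};\node at (3,0) {$n$};\node at (-.6,0) {$n+1$};}
\quad\overset{\Phi}{\longmapsto}\quad
\dg{\draw[sol] (0,-1.8)--(0,1.8);
\node at (-.9,0) {$\tau_{n-1}$};\node at (.6,0) {$\tau_n$};}.
\]
Since $\tau_{n+1}-\tau_{n-1}=z_{n+1}$, Lemma \ref{lem:key}(a) gives
\begin{equation}\label{eq:theta}
\Phi(\theta)=z_{n+1}\otimes1\otimes\tau_n=z_{n+1}\otimes1\otimes z_n .
\end{equation}
So $\Phi(c_0)$ consists of two concentric circles, marked $\tau_n$, $z_{n+1}$,
$z_n$ from the outside in. By Lemma \ref{lem:key}(a) the outer mark can be
replaced by $z_n$. Applying Lemma \ref{lem:key}(b) twice gives
\[
\Phi(c_0)=\frac{d_{n+1}}{d_n}\cdot\frac{d_n}{d_{n+1}}\,z_n=z_n .
\]
Now \eqref{eq:theta} reads $\Phi(\theta)=\Phi(c_0\otimes1_{Q_+})$, which is the
second relation in \eqref{W2}.

For the inductive step, consider
\[
c_{k+1}=\dg{
\draw[sol] (0,-1) arc (180:0:.5) arc (180:360:.75) -- (2.5,1)
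 arc (0:180:.75) arc (360:180:.5) arc (180:0:1.75) -- (3.5,-1)
 arc (360:180:1.75);
\draw[dbl] (.5,-.5)--(.5,.5);
\node at (1.6,.4) {$c_k$};\node at (1.55,-.3) {$n-2$};
\node at (1.75,2.2) {$n-1$};\node at (4,0) {$n$};}.
\]
The cutoff $\tau_{n-1}$ is redundant. Erasure joins the central region to the
outside and leaves one empty loop, which cancels the factor $1/[2]$. What
remains is the mark $\Phi(c_k)$ from level $n-2$, which is $z_{n-2-2k}$.
\end{proof}

From here until Section \ref{ssec:indres} we omit $\Phi$ from the notation. A
bubble $c_j$ with $j\ge0$ at level $n$ simply prescribes the height $a=n-2j$.
For $a\ge0$, equation \eqref{eq:boxes} identifies the two scalars of Lemma
\ref{lem:key}(b) as boxes:
\begin{equation}\label{eq:dictionary}
\frac{d_{a+1}}{d_a}=b^\dagger_{-2j},\qquad\frac{d_{a-1}}{d_a}=b_{-2j-1}.
\end{equation}

\begin{lem}\label{lem:circles}
The map $\Phi$ respects \eqref{W3}, \eqref{W4}, \eqref{W5} and \eqref{W7}.
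\end{lem}

\begin{proof}
Relation \eqref{W7} says that $z_n,z_{n-2},\dots$ are orthogonal idempotents
with sum $\tau_n$, and that $z_m=0$ for $m<0$. Relation \eqref{W5} is Lemma
\ref{lem:key}(a).

To evaluate a circle, insert $1=\sum_jc_j$ outside it and apply Lemma
\ref{lem:key} and \eqref{eq:dictionary}. Inside $\ccw(c_k)$ the height is
$n+1-2k$, which is $a+1$ for $j=k$ and $a-1$ for $j=k-1$. Inside $\cw(c_k)$ the
height is $n-1-2k$, which is $a+1$ for $j=k+1$ and $a-1$ for $j=k$. This gives
the stated formulas for both. Finally, the mark inside $\cw(1)$ is
$\tau_{n-1}=\tau_{n+1}-z_{n+1}$, so
$\cw(1)=\ccw(1)-\ccw(c_0)=[2]-b_0^\dagger c_0$.
\end{proof}

\subsection{Action of Bubbles with Temperley-Lieb Generators}

\begin{lem}\label{lem:mixed}
The map $\Phi$ respects \eqref{W8}, \eqref{W9} and the second relation in
\eqref{W6}.
\end{lem}

\begin{proof}
Erasure joins the regions on the left and right of a cupcap. So $c_0\otimes E$
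has the marks $z_{n+2}$ and $\tau_n$ in one region, and it vanishes.

Both sides of \eqref{W8} vanish if one of the bubbles does. Otherwise
$\bub{i|k|i}$ is the idempotent $P$ of Lemma \ref{lem:key}(b) with $a=n-2i$ and
$b=n+1-2k$. By \eqref{eq:boxes} we have $\beta=d_a/d_b$, so \eqref{W8} is the
second identity of that lemma.

For \eqref{W9}, put $P_j=\bub{j+1|j|j}$ and $P_j'=\bub{j+1|j+1|j}$. These are
zero unless $j\ge0$ and $a=n-2j\ge0$, in which case they have heights
$(a,a+1,a)$ and $(a,a-1,a)$. The heights on the left and right of $U$ agree, so
\[
U=\sum_j(P_j+P_j')\,U\,(P_j+P_j'),
\]
where products are vertical compositions. The diagonal entries of the $j$th
block are given by Lemma \ref{lem:key}(b) and \eqref{eq:dictionary}. Their
difference is
\[
\Delta_j:=P_jUP_j-P_j'UP_j'=b^\dagger_{-2j}P_j-b_{-2j-1}P_j'.
\]
The off-diagonal entries cancel in $UP_j-P_j'U$ and in $P_jU-UP_j'$, so both
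expressions equal $\Delta_j$. The left side of \eqref{W9} minus the first two
terms on the right is therefore
\[
U(P_k+P'_{k-1})-P_k'U-P_{k-1}U=\Delta_k-\Delta_{k-1},
\]
and this is the sum of the other four terms.
\end{proof}

All the relations have now been checked, so $\Phi$ is a 2-functor on $\Wact'$.

\subsection{Induction and Restriction}\label{ssec:indres}
Let $H_n=\Hom(V^n,-):\C_n\to\TL_n\md$, where $x\in\TL_n$ acts by
$f\mapsto f\circ x$. The category $\C_n$ is split semisimple and $V^n$ contains
each of its simple objects. So $H_n$ is an equivalence onto the
finite-dimensional modules. It sends $V_m$ to $W^n_m$, and $V^n$ to the regular
module.

\begin{lem}\label{lem:indres}
For $X\in\C_n$ and $Y\in\C_{n+1}$ there are natural isomorphisms of modules
\begin{align*}
\Ind H_n(X)&\to H_{n+1}(FX), & x\otimes f&\mapsto(1\otimes f)\circ x,\\
\Res H_{n+1}(Y)&\to H_n(T_nFY), & g&\mapsto(1\otimes g)\circ(\cupp\otimes1).
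\end{align*}
\end{lem}

\begin{proof}
Both formulas define natural module maps. For $X=V^n$ the first is the
multiplication $\TL_{n+1}\otimes_{\TL_n}\TL_n\to\TL_{n+1}$, which is bijective.
Every $X\in\C_n$ is a summand of a sum of copies of $V^n$, so it is always
bijective. The target of the second map is $\Hom(V^n,V\otimes Y)$, and its
inverse bends the strand back with $\capp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Put $\rho(Q_+)=\Ind$ and $\rho(Q_-)=\Res$. For each word $Q:n\to m$, composing
the isomorphisms of Lemma \ref{lem:indres} gives an isomorphism
$\gamma_Q:\rho(Q)H_n\to H_m\Phi(Q)$. For a 2-morphism $D:Q\to Q'$, let
$\rho(D)$ be the unique natural transformation with
\[
\rho(D)H_n=\gamma_{Q'}^{-1}\circ H_m\Phi(D)\circ\gamma_Q .
\]
The $\gamma_Q$ are compatible with concatenation of words, so $\rho$ is a
2-functor on $\Wact'$. It extends to $\Wact$ because idempotent natural
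transformations split. By Proposition \ref{prop:bubble}, $\rho(C_k)$ is the
projection onto the isotypic component of $H_n(V_{n-2k})=W^n_{n-2k}$.

Each $\rho(D)$ is given by tensoring with a bimodule map, namely its value on
the regular module. (In particular the action extends to modules of any
dimension.) We compute these maps by taking $X=V^n$. Under $\gamma$, the map
$\Phi(E)$ becomes $x\mapsto e_{n+1}\circ x=xe_{n+1}$. An element $x$ of
$\Res\Ind\TL_n=\TL_{n+1}$ corresponds to
$\hat x=(1\otimes x)\circ(\cupp\otimes1)$. We have
\[
(\capp\otimes1)\circ\hat x=\ptr(x),\qquad
(\cupp\otimes1)\circ y=\widehat{1\otimes y}\quad(y\in\TL_n).
\]
So $\rho(\varepsilon')$ is the partial trace and $\rho(\eta)$ is the inclusion.

The other two generators are fixed by the zigzag identities. The unit of an
adjunction determines its counit, so $\rho(\varepsilon)$ is multiplication. For
$\omega=\rho(\eta')(1)=\sum_ix_i\otimes y_i$, the zigzag identities read
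\[
\sum_ix_i\ptr(y_ix)=x=\sum_i\ptr(xx_i)\,y_i\qquad(x\in\TL_n).
\]
If $\sum_jx_j'\otimes y_j'$ also satisfies the first of these, then it equals
$\sum_{i,j}x_j'\otimes\ptr(y_j'x_i)y_i=\sum_ix_i\otimes y_i$. So $\omega$ is
unique.
\end{proof}

\begin{rem}\label{rem:savage}
The same rule applies to the presentation in \cite[\S2.1]{Sav26}, taken over
$\Bbbk$, where doubled strands are 1-morphisms and trivalent vertices are
generators. Send the upward doubled strand to the inclusion
$\C_n\subset\C_{n+2}$ and the downward one to $T_n$, and erase without dividing
by $[2]$. The relations without projectors follow by isotopy and
\eqref{eq:drop}, as in Lemma \ref{lem:isotopy}. The two relations with
projectors are the two identities of Lemma \ref{lem:key}(b), with $b=n+1$ and
$b=n-1$ respectively.
\end{rem}

\appendix
\section{Comparison with Quinn's Formula}

In \cite{HS}, following \cite{Quinn}, the element $\omega$ is written in matrix
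units. We check that the two descriptions agree, so that $\rho$ is exactly the
functor of \cite{HS}.

For $a,b\ge0$ with $|a-b|=1$, choose an inclusion $\iota_{ab}:V_b\to FV_a$, and
let $\pi_{ab}$ be its left inverse. Let $P^n_m$ be the set of paths
$p=(p_0,\dots,p_n)$ in $\mathbb Z_{\ge0}$ from $0$ to $m$ with steps $\pm1$.
Write $p'$ for $p$ without its last step. Starting from the identity of $V_0$,
define
\[
\iota_p=(1\otimes\iota_{p'})\circ\iota_{p_{n-1}p_n},\qquad
\pi_p=\pi_{p_{n-1}p_n}\circ(1\otimes\pi_{p'}).
\]
These maps decompose $V^n$ into simple objects. Hence the elements
$e_{p,r}=\iota_r\circ\pi_p$ with $p_n=r_n$ are a basis of matrix units for
$\TL_n$. The formula to be checked is
\begin{equation}\label{eq:quinn}
\omega=\sum_{p_n=r_n}\frac{d_{r_{n-1}}}{d_{r_n}\,|P^{n-1}_{r_{n-1}}|}\;
e_{p,r}\otimes e_{r,p}.
\end{equation}
Rescaling the $\iota_{ab}$ does not change $e_{p,r}\otimes e_{r,p}$, so the
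normalization used in \cite{HS} plays no role. (The appendix of \cite{HS}
prints $P^n$ in the denominator, while the computations in its Section 6 use
$P^{n-1}$.)

Let $r,s,t\in P^n_m$ and $l=s_{n-1}$. If $r_{n-1}\ne l$, then $\ptr(e_{r,s})$
factors through a map $V_{r_{n-1}}\to V_l$ and is zero. If $r_{n-1}=l$, then
Lemma \ref{lem:key}(b) and the definitions give
\[
\ptr(e_{r,s})=\frac{d_m}{d_l}\,e_{r',s'},\qquad e_{t,r}\,e_{r',s'}=e_{t,s}.
\]
Write the right side of \eqref{eq:quinn} as $\sum_ix_i\otimes y_i$ and take
$x=e_{t,s}$. In $\sum_ix_i\ptr(y_ix)$, only the terms with $p=t$ and
$r_{n-1}=l$ survive. There are $|P^{n-1}_l|$ of them, and each equals
$e_{t,s}/|P^{n-1}_l|$. So the sum is $x$, and \eqref{eq:quinn} follows from the
uniqueness of $\omega$.

\end{document}
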